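\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sres}{\mathrm{Sres}}
\newcommand{\Sylv}{\mathrm{Sylv}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\II}{\mathbb I}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbf p}
\newcommand{\ev}[2]{\langle #1,#2\rangle}

\title{Sylvester's Sums in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sylvester's double sums run over subsets of the roots of two univariate
polynomials. The first ones are multiples of the subresultants, and D'Andrea,
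Hong, Krick and Szanto evaluated all of them. Is there such a family for $r+1$
polynomials in $r$ variables? We define one that reduces to Sylvester's, term by
term, when $r=1$, and we evaluate \emph{all} its members. At a critical degree
they give Chardin's multivariate subresultants. Beyond it they are governed by
the B\'ezout coefficients of these subresultants, and we determine exactly which
ones vanish. A single normal form for a matrix of residues accounts for every
case.
\end{abstract}

\section{Introduction}

Let $f,g$ be monic univariate polynomials of degrees $1\le m\le n$, with lists
of simple roots $A$ and $B$, and write $R(Y,Z):=\prod_{y\in Y,z\in Z}(y-z)$. For
a list $X$ of variables, consider
\[
\Sylv^{p,q}(A,B;X):=\sum_{\substack{A'\subset A,\ B'\subset B\\|A'|=p,\ |B'|=q}}
R(X,A')\,R(X,B')\,
\frac{R(A',B')\,R(A\setminus A',B\setminus B')}
{R(A',A\setminus A')\,R(B',B\setminus B')}.
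\]
When $X$ is a single variable $x$, these are the \emph{double sums} of
\citet{sylv}. With $d:=p+q$, the state of the subject is as follows.

\begin{enumerate}
\item[(1)] If $d\le m$ and $d<n$, then $\Sylv^{p,q}(A,B;x)$ is
$(-1)^{p(m-d)}\binom dp$ times the subresultant $\Sres_d(f,g)$
\citep{sylv,LP,DHKS07}.

\item[(2)] The Main Theorem of \citet{DHKS09} gives $\Sylv^{p,q}(A,B;x)$ for
all $(p,q)$. Besides (1), the values are $0$ for $m<d<n-1$,
$\pm\binom mp f$ for $m<d=n-1$, $\Res(f,g)fg$ for $d=m+n$, and
\[
\pm\Big(\tbinom{k}{m-p}F_k\,f-\tbinom{k}{n-q}G_k\,g\Big)
\quad\text{for } n\le d<m+n,
\]
where $k:=m+n-d-1$ and $\Sres_k(f,g)=F_kf+G_kg$. Other proofs are in
\citet{KS} and \citet{KSV}.

\item[(3)] Repeated roots are treated by \citet{DKSV} and \citet{RS}. Sums with
$|X|\le n-d$ are studied by \citet{KSV} and \citet{RS}. The polynomials are
univariate in all these papers.

\item[(4)] For $r+1$ polynomials in $r$ variables, \citet{DKS06,DKS13} give
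Poisson-type formulas for the subresultants of \citet{Cha}. These are quotients
of determinants in the common roots of $r$ of the polynomials. The problem of
extending Sylvester's single and double sums to this setting is raised in the
introduction of \citet{DHKS07}. We know of no earlier solution, even in the
range of (1).
\end{enumerate}

\noindent We go beyond these results in three ways.

\begin{itemize}
\item \textbf{Any number of variables}: We define sums over $r+1$ sets of roots
in $r$-space, and obtain Chardin's subresultants of $r+1$ polynomials as single,
double, \dots, $(r+1)$-fold sums.

\item \textbf{The whole range}: We evaluate the sums for all indices and all
degrees, and (2) is recovered for $r=1$. For $r=1$ we also remove the bound on
$|X|$ in (3), by one formula valid for all $p,q$ and $X$
(Proposition~\ref{uni}).

\item \textbf{Degenerate systems}: After multiplication by an explicit factor,
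the sums are polynomials with integer coefficients, so they specialize to
systems with multiple or common roots (Proposition~\ref{spec}).
\end{itemize}

Let $r\ge1$ and let $f_0,\dots,f_r\in\C[z_1,\dots,z_r]$ be generic polynomials
of degrees $m_0,\dots,m_r\ge1$. Let $\Phi=(\Phi_0,\dots,\Phi_r)$ be their
homogenizations with a variable $z_0$, and $\Res$ their resultant, normalized to
be $1$ at $(z_0^{m_0},\dots,z_r^{m_r})$. For each $i$, the polynomials $f_j$
with $j\ne i$ have a list $A_i$ of $N_i:=\prod_{j\ne i}m_j$ common roots, and we
write $\ell_i$ for the resultant of their leading forms. We set
\[
w(a):=(-1)^if_i(a)\,
\det\Big(\frac{\partial f_j}{\partial z_l}(a)\Big)_{j\ne i,\ 1\le l\le r}
\qquad(a\in A_i).
\]
For a list $S$ of polynomials and a list $\Gamma$ of points, let
$\ev S\Gamma:=(s(a))_{s\in S,a\in\Gamma}$, and let $\V_S(\Gamma)$ be its
determinant when it is square. The symbol $\cup$ denotes concatenation.

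Take $\p=(p_0,\dots,p_r)\in\N^{r+1}$ and $d:=|\p|=p_0+\dots+p_r$. Let $X,Y$ be
lists of variable points of $r$-space, and $S,U$ lists of $d+|X|$ and $d+|Y|$
polynomials. We define
\begin{equation}\label{def}
\Sylv^{\p}_{S,U}(X,Y):=\Res\cdot\!\!
\sum_{\substack{A'=A'_0\cup\dots\cup A'_r\\A'_i\subset A_i,\ |A'_i|=p_i}}
\frac{\V_S(A'\cup X)\,\V_U(A'\cup Y)}{\prod_{a\in A'}w(a)} .
\end{equation}
We write $\Sylv^{\p}_{t,t'}$ when $S$ and $U$ list all the monomials of degree
at most $t$ and $t'$, by increasing degree. These particular sums determine all
the others, by multilinearity and Identity~\eqref{laplace} below.

For $r=1$ and $(f_0,f_1)=(g,f)$ we have $A_0=A$, $A_1=B$ and $\Res=R(A,B)$.
Moreover $w=(fg)'$ on $A$ and $w=-(fg)'$ on $B$. If $\V(Z)$ denotes the usual
Vandermonde determinant, then
$\prod_{a\in Z}(fg)'(a)=(-1)^{\binom d2}\V(Z)^2R(Z,(A\cup B)\setminus Z)$
for $Z=A'\cup B'$. It follows that, term by term,
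\begin{equation}\label{dict}
\Sylv^{(p,q)}_{d+|X|-1,\,d-1}(X,\emptyset)
=(-1)^{\binom d2+q(m-d)}\,\V(X)\,\Sylv^{p,q}(A,B;X).
\end{equation}

\medskip
Our result is phrased in terms of multivariate subresultants. Let $\Pi_t$ be the
space of polynomials of degree at most $t$ (zero if $t<0$), identified with the
forms of degree $t$ in $z_0,\dots,z_r$. Put $I_t:=\sum_if_i\Pi_{t-m_i}$ and
$\rho:=\sum_i(m_i-1)$, and define $h$ and $H_i$ by
\[
\sum_t h(t)\theta^t=\frac{\prod_j(1-\theta^{m_j})}{(1-\theta)^{r+1}},\qquad
\sum_t H_i(t)\theta^t=\frac{\prod_{j\ne i}(1-\theta^{m_j})}{(1-\theta)^{r+1}}.
\]
Then $\dim\Pi_t/I_t=h(t)=h(\rho-t)$. For a list $S$ of $h(t)$ elements of
$\Pi_t$, the \emph{subresultant} $\Delta_t(S)$ is the determinant, in the
monomial bases, of the Koszul complex with $S$ adjoined:
\[
\cdots\to\bigoplus_{i<j}\Pi_{t-m_i-m_j}\to
\C^S\oplus\bigoplus_i\Pi_{t-m_i}\to\Pi_t\to0 .
\]
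It is an alternating multilinear form on $\Pi_t/I_t$, and for a list of
monomials it is the subresultant of \citet{Cha}. We fix its sign as follows: for
the system $(z_0^{m_0},\dots,z_r^{m_r})$, it equals $1$ on the lexicographically
ordered list of monomials of degree $t$ divisible by no $z_i^{m_i}$. When
$|S|=h(t)+|X|$ we set
\[
\Sres_t(S;X):=\sum_{S'\subset S,\ |S'|=h(t)}
\sigma(S',S)\,\Delta_t(S')\,\V_{S\setminus S'}(X),
\]
where $\sigma(S',S)$ is the sign of the permutation taking $S$ to
$S'\cup(S\setminus S')$. Thus $\Sres_t(S;\emptyset)=\Delta_t(S)$. For a single
point $z$ we get the \emph{subresultant polynomial} $\Sres_t(S;z)$, which lies
in $I_t$ by Cramer's rule. The classical $\Sres_d(f,g)$ is, up to sign, the case
$r=1$, $t=m+n-d-1$, $S=(1,\dots,z^d)$.

For integers $t\ge t'\ge0$ with $\delta:=t+t'-\rho\ge0$, we put
\[
\kappa:=h(t),\qquad c:=h(t')-h(t),\qquad
\nu_i:=H_i(t'-m_i)-H_i(t'-\delta-m_i).
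\]
Choose a monomial basis $P\cup M$ of $\Pi_{t-\delta}/I_{t-\delta}$ such that $P$
is a basis of $\Pi_t/I_t$; it exists by (F4) in Section~\ref{proof}. Then
$|P|=\kappa$ and $M=(\mu_1,\dots,\mu_c)$. Choose B\'ezout identities
\begin{equation}\label{bezout}
Q_j:=\Sres_t(P\cup\mu_j;z)=G_{0j}f_0+\dots+G_{rj}f_r,
\qquad G_{ij}\in\Pi_{t-m_i},
\end{equation}
and let $E_i:=(G_{i1}f_i,\dots,G_{ic}f_i)$. For $u\ge0$ let
\[
\W_u:=I_{u-\delta}+\sum_{i<j}f_if_j\,\Pi_{u-m_i-m_j},
\]
and let $W,W'$ be bases of $\W_t,\W_{t'}$, scaled as in \eqref{norm}. If
$t<m_i+m_j$ for all $i\ne j$, one simply takes the monomial multiples of the
$f_i$ of degree at most $t-\delta$, respectively $t'-\delta$. Finally, let
$T_0,\dots,T_r$ be new variables, $|T|:=T_0+\dots+T_r$, and
\[
\gamma:=(\ell_0\cdots\ell_r)^{-\delta}\,
\big(\Delta_t(P)^{c-1}\,\Delta_{t-\delta}(P\cup M)\big)^{-r}.
\]

\begin{main}
Let $\p\in\N^{r+1}$ and $d:=|\p|$, and let $\binom d\p$ denote the multinomial
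coefficient.

\smallskip\noindent{\rm(I)} Let $t+t'=\rho$, $S\subset\Pi_t$ and
$U\subset\Pi_{t'}$. Then
$\Sylv^{\p}_{S,U}=\binom d\p\,\Sylv^{(d,0,\dots,0)}_{S,U}$ for every $d$, and
\[
\Sylv^{\p}_{S,U}(X,Y)=
\begin{cases}
(-1)^{\binom d2}\binom d\p\,\Sres_t(S;X)\,\Sres_{t'}(U;Y)&\text{for } d=h(t),\\[1mm]
0&\text{for } d>h(t).
\end{cases}
\]

\noindent{\rm(II)} Let $t\ge t'\ge0$, $t+t'\ge\rho$ and $d\le\dim\Pi_{t'}$. Then
\[
\Sylv^{\p}_{t,t'}\ne0\iff\sum_{i=0}^r\max\{p_i-\nu_i,0\}\le h(t').
\]
The largest $d$ that this allows is
$d^*:=h(t')+\sum_i\nu_i=\dim\Pi_{t'}/\W_{t'}$, and
\begin{equation}\label{top}
\sum_{|\p|=d^*}\Sylv^{\p}_{t,t'}(X,Y)\,T^{\p}
=\pm\gamma\,|T|^{\kappa}\,T_0^{\nu_0}\cdots T_r^{\nu_r}\;\V_{W'}(Y)\,
\det\begin{pmatrix}
T_0\II_c&\ev{E_0}X\\ \vdots&\vdots\\ T_r\II_c&\ev{E_r}X\\ \mathbf 0&\ev WX
\end{pmatrix},
\end{equation}
where $\II_c$ is the identity matrix of size $c$. For every $d<d^*$ the same
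formula holds, with the last two factors replaced by the bordered determinant of
Theorem~\ref{all}.
\end{main}

We do not track the global sign in \eqref{top}; it does not depend on $\p$.
Taking $X=Y=\emptyset$ and $U$ with $\Delta_{t'}(U)=1$ in (I) gives the promised
sums for $\Delta_t(S)$. The degree bound in (I) is optimal
(Remark~\ref{sharp}).

To recover (2), take $r=1$ and $|X|=1$ in \eqref{dict}. If $2d<m+n$, then (I)
applies with $t'=d-1$ and $h(t)=\min\{d,m\}$. It gives the subresultant for
$d\le m$ and zero for $d>m$. If $2d\ge m+n$, then (II) applies with $t=d$ and
$t'=d-1$. For $d<n-1$ we have $f\in\W_{t'}$, so $d>d^*$ and the sums vanish.
Otherwise $d=d^*$, and \eqref{top} becomes
\[
\begin{array}{lll}
d=n-1:&c=0,\ W=(f),&\pm(T_0+T_1)^m\,T_1^{d-m}f,\\[1mm]
n\le d<m+n:&c=1,\ W=\emptyset,&
\pm(T_0+T_1)^k\,T_0^{d-n}T_1^{d-m}\,(T_0F_kf-T_1G_kg),\\[1mm]
d=m+n:&c=0,\ W=(fg),&\pm T_0^mT_1^n\,\Res\cdot fg .
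\end{array}
\]
The coefficients of $T_0^pT_1^q$ are the values listed in (2).

For an example with $r=2$, take three conics, and let $\mathcal D$ be the
$3\times3$ determinant of the coefficients of their leading forms. The sums over
three points and over six points are, by (I) and (II) respectively,
\[
\Sylv^{\p}_{1,1}=\pm\binom{3}{p_0,p_1,p_2}\mathcal D,\qquad
\Sylv^{\p}_{2,2}=\pm\binom{3}{p_0-1,p_1-1,p_2-1}
\frac{\mathcal D^2}{\ell_0\ell_1\ell_2}.
\]
All our systems are dense. We do not address the sparse analogue.

\section{Proof}\label{proof}

We introduce linear forms $\lambda_i$ on $\C[z_1,\dots,z_r]$ and the associated
matrices:
\[
\lambda_i(v):=\sum_{a\in A_i}\frac{v(a)}{w(a)},\qquad
\Lambda_i(S,U):=\big(\lambda_i(su)\big)_{s\in S,\,u\in U},\qquad
\Lambda:=\sum_{i=0}^rT_i\Lambda_i .
\]
The first step collects all the sums with the same $d$ in one determinant. The
idea of doing so with an auxiliary variable comes from \citet{DHKS09}. The
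computation is the one behind Heine's formula for orthogonal polynomials.

\begin{thm}\label{matrix}
If $|S|=d+|X|$ and $|U|=d+|Y|$, then
\[
\sum_{|\p|=d}\Sylv^{\p}_{S,U}(X,Y)\,T^{\p}=(-1)^{|X||Y|}\,\Res\cdot
\det\begin{pmatrix}\Lambda(S,U)&\ev SX\\ \ev UY^\top&\mathbf 0\end{pmatrix}.
\]
\end{thm}

\begin{proof}
Let $Z:=A_0\cup\dots\cup A_r$, and let $\Theta$ be the diagonal matrix with
entries $T_i/w(a)$, $a\in A_i$. The matrix in the statement is the product
\[
\begin{pmatrix}\ev SZ&\ev SX&\mathbf 0\\ \mathbf 0&\mathbf 0&\II_{|Y|}\end{pmatrix}
\begin{pmatrix}\Theta\ev UZ^\top&\mathbf 0\\ \mathbf 0&\II_{|X|}\\
\ev UY^\top&\mathbf 0\end{pmatrix}.
\]
A non-zero term of the Binet--Cauchy expansion uses all the inner indices of $X$
and $Y$, and hence a sublist $A'\subset Z$ of length $d$. If $A'$ has $p_i$
elements in $A_i$, the two minors are $\V_S(A'\cup X)$ and
$(-1)^{|X||Y|}\,T^{\p}\,\V_U(A'\cup Y)/\prod_{a\in A'}w(a)$.
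\end{proof}

Expanding the determinants in \eqref{def} along their first $d$ columns, and
using the theorem with $X=Y=\emptyset$, we also get
\begin{equation}\label{laplace}
\sum_{|\p|=d}\Sylv^{\p}_{S,U}\,T^{\p}=\Res\cdot\!\!
\sum_{\substack{S'\subset S,\ U'\subset U\\|S'|=|U'|=d}}\!\!
\sigma(S',S)\,\sigma(U',U)\,\det\Lambda(S',U')\,
\V_{S\setminus S'}(X)\,\V_{U\setminus U'}(Y).
\end{equation}

In one variable, Theorem~\ref{matrix} already gives a formula with exact signs
for all the sums. Let $X=(x_1,\dots,x_s)$, $0\le d\le m+n$ and
$L\ge\max\{n,\,d+s,\,m+n-d\}$. Let $\mathcal M_L$ be the square matrix with one
row for each polynomial $v$ in the list
\[
g,\ zg,\ \dots,\ z^{L-n-1}g,\quad f,\ zf,\ \dots,\ z^{L-m-1}f .
\]
That row consists of three blocks:
\begin{itemize}
\item the coefficients of $z^{m+n-d},\dots,z^{L-1}$ in $v$, multiplied by a
variable $\tau$ in the rows $z^jg$;
\item the values $v(x_1),\dots,v(x_s)$;
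\item the coefficients of $z^{d+s},\dots,z^{L-1}$ in $v$.
\end{itemize}

\begin{prop}\label{uni}
For all $s\ge0$ and $0\le d\le m+n$,
\[
\sum_{p+q=d}(-1)^{q(m-p)}\,\Sylv^{p,q}(A,B;X)\,\tau^p
=\big((-1)^{m+d}(\tau-1)\big)^{m+n-L}\ \frac{\det\mathcal M_L}{\V(X)} .
\]
\end{prop}

\begin{proof}
Expansion along the two columns indexed by $z^L$ gives
$\det\mathcal M_{L+1}=(-1)^{m+d}(\tau-1)\det\mathcal M_L$. So we may assume that
$b:=L-m-n\ge0$. Put $(T_0,T_1)=(\tau,-1)$.

A linear combination of the rows corresponds to a pair $(u,v)$ and the
polynomial $uf+vg$. A unitriangular change of the first block of columns turns
its entries into the coefficients of $z^{-d},\dots,z^{b-1}$ in the expansion at
infinity of $(uf+\tau vg)/(fg)=u/g+\tau v/f$. By partial fractions, the
coefficient of $z^{-j-1}$ is $(\tau\lambda_0-\lambda_1)\big(z^j(uf+vg)\big)$ for
$j\ge0$.

Next, for $0\le j<b$, replace the row $z^{m+j}g$ by the row of the pair
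$(-z^jg,z^jf)$. This change is also unitriangular, and the only non-zero entry
of the new row is $\tau-1$, in column $d+j+1$. Deleting these rows and columns
extracts the factor $\big((-1)^{m+d}(\tau-1)\big)^b$.

The remaining columns are linear forms in $uf+vg$. The remaining rows
$g,\dots,z^{m-1}g$, $f,\dots,z^{L-m-1}f$ have determinant $R(A,B)=\Res$ in the
basis $1,\dots,z^{L-1}$, so we may replace them by this basis at the cost of a
factor $\Res$. The resulting matrix is block triangular. After reversing its
first $d$ columns, we find that its determinant is
$(-1)^{\binom d2}\det\big(\Lambda(S,U)\ \ \ev SX\big)$, with
$S=(1,\dots,z^{d+s-1})$ and $U=(1,\dots,z^{d-1})$. Now apply
Theorem~\ref{matrix} and \eqref{dict}, noting that
$q(m-d+1)\equiv q(m-p)\pmod2$.
\end{proof}

We return to arbitrary $r$. Recall that the resultant is a primitive, absolutely
irreducible polynomial of degree $N_i$ in the coefficients of $\Phi_i$, that it
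is multiplicative in each form, and that
$\Res=\pm\ell_i^{m_i}\prod_{a\in A_i}f_i(a)$ \citep[Ch.~3]{CLO}. We need four
other known results. In the first two, $\Phi$ is any system of $r+1$ complex
forms with $\Res\ne0$, hence a regular sequence.

\begin{enumerate}
\item[(F1)] \citep{Cha} For a list $S$ of monomials, $\Delta_t(S)$ is a
polynomial over $\mathbb Z$ in the coefficients of $\Phi$, homogeneous of degree
$H_i(t-m_i)$ in those of $\Phi_i$. It is non-zero at $\Phi$ if and only if $S$
spans $\Pi_t/I_t$.

\item[(F2)] (Macaulay duality; \citealp[Ch.~5]{GH}; \citealp{CD}) Let
$J:=\det(\partial\Phi_i/\partial z_j)_{0\le i,j\le r}$. There is a unique linear
form $\lambda$ on $\Pi_\rho$, the \emph{residue} of $\Phi$, with
$\lambda(I_\rho)=0$ and $\lambda(J)=m_0\cdots m_r$. The map
$(s,u)\mapsto\lambda(su)$ is a perfect pairing between $\Pi_t/I_t$ and
$\Pi_{\rho-t}/I_{\rho-t}$.

\item[(F3)] (Euler--Jacobi formula; same references) Suppose that $r$
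polynomials of degrees $n_1,\dots,n_r$ have exactly $n_1\cdots n_r$ common roots
in $\C^r$, all simple and with none at infinity, and let $\mathcal J$ be their
Jacobian. Then the sum of $v/\mathcal J$ over the roots is zero whenever
$\deg v<\sum_j(n_j-1)$.

\item[(F4)] \citep{Sta} In $\C[z_0,\dots,z_r]/(z_0^{m_0},\dots,z_r^{m_r})$,
multiplication by $(z_0+\dots+z_r)^{2t-\rho}$ is a bijection from degree
$\rho-t$ to degree $t$, for $\rho/2\le t\le\rho$.
\end{enumerate}

By a linear change of coordinates and semicontinuity of the rank, (F4) shows
that a generic system satisfies $\Pi_{\rho-t}+I_t=\Pi_t$ for all $t\ge\rho/2$.
In the setting of (II) we have $t\ge\rho/2$ and $\rho-t\le t-\delta$, so
$\Pi_t/I_t$ has a monomial basis $P\subset\Pi_{t-\delta}$. Since
$I_{t-\delta}\subset I_t$, this list extends to a basis $P\cup M$ of
$\Pi_{t-\delta}/I_{t-\delta}$, a space of dimension $h(t-\delta)=h(t')$. The only
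other uses of genericity are that $\Res\ne0$ and that each $A_i$ has $N_i$
distinct points. None of these conditions changes when the $f_i$ are rescaled,
so for $r=1$ they may be taken monic.

For $\delta\ge0$, let $\Phi^{[i]}$ be the system obtained from $\Phi$ by
replacing $\Phi_i$ with $z_0^\delta\Phi_i$. Its resultant is
$\pm\ell_i^\delta\,\Res\ne0$. We mark its subresultants and its ideal with
$[i]$, so that
\[
I^{[i]}_u=f_i\,\Pi_{u-\delta-m_i}+\sum_{j\ne i}f_j\,\Pi_{u-m_j}.
\]
The next lemma is a special case of the expression of a toric residue as a sum
of local residues \citep[Theorem~0.4]{CCD}. We prove it in order to fix the
signs.

\begin{lem}\label{residue}
The restriction of $\lambda_i$ to $\Pi_{\rho+\delta}$ is the residue of
$\Phi^{[i]}$. In particular, $\lambda_0=\dots=\lambda_r=\lambda$ on $\Pi_\rho$.
\end{lem}

\begin{proof}
The form $\lambda_i$ kills the multiples of $f_j$ for $j\ne i$, and by (F3) it
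kills $f_i\Pi_{\rho-m_i}$. Hence it kills $I^{[i]}_{\rho+\delta}$. Evaluate the
Jacobian matrix of $\Phi^{[i]}$ at $(1,a)$, with $a\in A_i$. By Euler's
relation, its first column can be replaced by the column whose only non-zero
entry is $(m_i+\delta)f_i(a)$, in row $i$. So its determinant is
$(m_i+\delta)w(a)$, and $\lambda_i$ sends the Jacobian to $(m_i+\delta)N_i$,
which is the product of the degrees.
\end{proof}

\begin{rem}\label{sharp}
The forms $\lambda_0$ and $\lambda_1$ differ on $\Pi_{\rho+1}$. Otherwise both
would kill $I_{\rho+1}=\Pi_{\rho+1}$, contradicting the lemma for $\delta=1$.
Consequently, for any $t,t'\ge0$ with $t+t'>\rho$, the first identity in (I)
fails for $d=1$ and suitable monomials $S=(s)$, $U=(u)$.
\end{rem}

We now connect the residue with subresultants. The case $t=\rho$ of the following
identity is due to Jouanolou (see \citealp{DK}), and related formulas for
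squares of generalized Vandermonde determinants are in \citet{DJ}. The identity
is also close to the B\'ezoutian constructions of \citet{DD} and \citet{Sza}.

\begin{prop}\label{key}
Let $\Phi$ be any system with $\Res\ne0$, let $t+t'=\rho$, and let
$S\subset\Pi_t$ and $U\subset\Pi_{t'}$ have $d=h(t)$ elements each. Then
\[
\Delta_t(S)\,\Delta_{t'}(U)=(-1)^{\binom d2}\,\Res\cdot
\det\big(\lambda(su)\big)_{s\in S,\,u\in U}.
\]
\end{prop}

\begin{proof}
By (F1) and (F2), both $\Delta_t(S)\Delta_{t'}(U)$ and $\det(\lambda(su))$
define non-zero linear forms on the line
$\bigwedge^d(\Pi_t/I_t)\otimes\bigwedge^d(\Pi_{t'}/I_{t'})$. Their ratio is
therefore a number $\psi(\Phi)\ne0$, independent of $S$ and $U$. We have
$\lambda(v)=m_0\cdots m_r\,\Delta_\rho(v)/\Delta_\rho(J)$, and near a given
system we can use fixed monomial bases $S,U$. So $\psi$ is a regular function
without zeros on $\{\Res\ne0\}$. As $\Res$ is irreducible, $\psi=C\,\Res^{\,b}$
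with $C\in\C^*$ and $b\in\mathbb Z$.

In the coefficients of $\Phi_0$, the form $\lambda$ is homogeneous of degree
$-1$. Since $d=H_0(t)-H_0(t-m_0)$, the degree of $\psi$ is
\[
H_0(t-m_0)+H_0(t'-m_0)+d=H_0(t)+H_0(\rho-m_0-t)=N_0 .
\]
The last equality holds because $H_0(t)$ is the sum of the coefficients of
degree at most $t$ of $\prod_{j\ge1}(1+\theta+\dots+\theta^{m_j-1})$, a
palindromic polynomial of degree $\rho-m_0+1$. Hence $b=1$.

For $\Phi_i=z_i^{m_i}$, the form $\lambda$ extracts the coefficient of
$\prod_iz_i^{m_i-1}$. On the two lists that fix the signs of $\Delta_t$ and
$\Delta_{t'}$, the matrix $(\lambda(su))$ has ones on the antidiagonal and zeros
elsewhere. Thus $C=(-1)^{\binom d2}$.
\end{proof}

Applying the proposition to $\Phi^{[i]}$ with $U=(1)$, we get
\begin{equation}\label{coeff}
\lambda_i(v)=\pm\,\Delta^{[i]}_{\rho+\delta}(v)\big/\big(\ell_i^\delta\,\Res\big)
\qquad(v\in\Pi_{\rho+\delta}).
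\end{equation}
So the $\lambda_i$, and all the dual bases used below, can be computed from the
coefficients of the $f_j$ without using the roots. Formula \eqref{coeff} also
lets us pass to degenerate systems.

\begin{prop}\label{spec}
Let $S\subset\Pi_t$ and $U\subset\Pi_{t'}$ be lists of monomials, with
$\delta=t+t'-\rho\ge0$.
\begin{enumerate}
\item[\rm(a)] $(\ell_0\cdots\ell_r)^\delta\,\Sylv^{\p}_{S,U}(X,Y)$ is a
polynomial over $\mathbb Z$ in the coefficients of the $f_i$ and the coordinates
of $X$ and $Y$. In particular, {\rm(I)} specializes to every system over every
commutative ring.
\item[\rm(b)] At a complex system with $\ell_0\cdots\ell_r\,\Res\ne0$, whose
roots may be multiple,
\[
\Sylv^{\p}_{S,U}(X,Y)=\frac{\Res}{p_0!\cdots p_r!}\,
\big(\lambda_0^{\otimes p_0}\otimes\dots\otimes\lambda_r^{\otimes p_r}\big)
\big(\V_S(Z\cup X)\,\V_U(Z\cup Y)\big).
\]
Here the $j$-th factor acts on the $j$-th point of a list $Z$ of $d$ variable
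points, and $\lambda_i(v)$ means the sum over $A_i$ of the Grothendieck residues
of $(-1)^iv/f_i$ with respect to $(f_j)_{j\ne i}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{laplace} it suffices to treat $\Res\cdot\det\Lambda(S,U)$ with
$|S|=|U|$. By \eqref{coeff}, this is an integer polynomial divided by powers of
the distinct primitive irreducible polynomials $\Res,\ell_0,\dots,\ell_r$. By
Gauss's lemma we only have to bound the orders of its poles.

The condition that $\ell_i\ne0$ and $A_i$ be simple does not involve $f_i$, so it
holds at a general point of the hypersurface $\Res=0$. Near such a point, which
is smooth, the roots are holomorphic functions of the coefficients. In
$\Res=\pm\ell_i^{m_i}\prod_{a\in A_i}f_i(a)$ exactly one factor $f_i(a_i)$
vanishes at the point, and it equals $\Res$ times a unit. On the hypersurface,
$a_0$ is a root of all the $f_j$, so $a_0=a_i$ there. Thus $\Res$ divides
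$a_i-a_0$, and $\Lambda$ is a holomorphic matrix plus $\Res^{-1}$ times a
holomorphic multiple of $\big(s(a_0)u(a_0)\big)_{s,u}$. The latter matrix has
rank at most one, so $\Res\cdot\det\Lambda$ has no pole along $\Res=0$.

For $\delta=0$ this finishes the proof, and shows that $\Res$ times any minor of
$(\lambda(su))$ is a polynomial. Apply this statement in the degrees of
$\Phi^{[i]}$ and specialize to $\Phi^{[i]}$: every minor of $\Lambda_i$ has
denominator dividing $\ell_i^\delta\,\Res$. Each coefficient of $\det\Lambda$ is
a signed sum of products of one minor of each $\Lambda_i$, so its pole along
$\ell_i=0$ has order at most $\delta$.

(b) The polynomial $\V_S(Z\cup X)\V_U(Z\cup Y)$ is symmetric in the points of $Z$
and vanishes when two of them coincide. So for simple roots the formula is
\eqref{def}. Both sides are continuous where $\ell_0\cdots\ell_r\Res\ne0$, by (a)
and by the continuity of sums of residues \citep[Ch.~5]{GH}.
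\end{proof}

From now on $t\ge t'\ge0$ and $\delta=t+t'-\rho\ge0$. Our aim is to simplify all
the matrices $\Lambda_i$ at once, by a choice of bases of $\Pi_t$ and
$\Pi_{t'}$. For a basis $\cS$ of $\Pi_u$, we write $\det\cS$ for its determinant
with respect to the monomials.

\begin{lem}\label{split}
For $u\ge0$ we have $\W_u=\bigcap_iI_u^{[i]}$. Let $K$ be a basis of
$\Pi_u/I_u$, let $L_i\subset f_i\Pi_{u-m_i}$ be a basis of $I_u/I_u^{[i]}$, and
let $W$ be a basis of $\W_u$. Then $K\cup L_0\cup\dots\cup L_r\cup W$ is a basis
of $\Pi_u$. Moreover, $W$ can be chosen so that, for all such $K$ and $L_i$,
\begin{equation}\label{norm}
\det(K\cup L_0\cup\dots\cup L_r\cup W)\;\Delta_u(K)^r
=\pm\prod_{i=0}^r\Delta_u^{[i]}(K\cup L_i).
\end{equation}
\end{lem}

\begin{proof}
Clearly $\W_u\subset I_u^{[i]}\subset I_u$. Suppose that $\sum_jv_jf_j$, with
$v_j\in\Pi_{u-m_j}$, lies in every $I_u^{[i]}$. Then $v_if_i\in I_u^{[i]}$. Since
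$\Phi_i$ is a non-zero-divisor modulo the other $\Phi_j$, we get
\[
v_i\in\Pi_{u-\delta-m_i}+\sum_{j\ne i}f_j\Pi_{u-m_i-m_j},
\]
so $v_if_i\in\W_u$. Thus the map $I_u\to\bigoplus_iI_u/I_u^{[i]}$ has kernel
$\W_u$. It sends $L_0\cup\dots\cup L_r$ to a basis, because
$L_j\subset I_u^{[i]}$ for $j\ne i$. This proves the first two claims.

Another choice of $L_i$ differs from the given one by an invertible matrix $C$
and by elements of $f_i\Pi_{u-m_i}\cap I_u^{[i]}\subset\W_u$. This multiplies
both sides of \eqref{norm} by $\det C$. Another choice of $K$ differs by an
invertible matrix $C$ and by elements of $I_u$, which multiplies both sides by
$(\det C)^{r+1}$. So it is enough to obtain \eqref{norm} for one choice, and if
$\W_u\ne0$ we do this by rescaling one element of $W$.

If $u<m_i+m_j$ for all $i\ne j$, which includes the case $\W_u=0$, all the Koszul
complexes involved have only two terms. Let $W$ consist of the monomial
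multiples of the $f_i$ of degree at most $u-\delta$, and $L_i$ of the other
monomial multiples of $f_i$ in $\Pi_u$. Then the determinant, $\Delta_u(K)$ and
every $\Delta_u^{[i]}(K\cup L_i)$ agree up to sign, and \eqref{norm} holds.
\end{proof}

The basis $W=(fg)$ used in the introduction for $r=1$ and $d=m+n$ also satisfies
\eqref{norm}: with $K=\emptyset$, $L_0=(g,\dots,z^{m-1}g)$ and
$L_1=(f,\dots,z^{n-1}f)$, all four factors are $\pm\Res$.

\begin{thm}\label{normal}
Let $P$, $Q=(Q_1,\dots,Q_c)$ and $E_i$ be as in \eqref{bezout}, and let
$D_i^*\subset f_i\Pi_{t'-m_i}$ be a basis of $I_{t'}/I_{t'}^{[i]}$. There are
lists $P^*,Q^*\subset\Pi_{t'}$, independent of $i$, and
$D_i\subset f_i\Pi_{t-m_i}$ such that
\begin{equation}\label{dual}
\Lambda_i(P\cup Q\cup D_i,\ P^*\cup Q^*\cup D_i^*)=\II_{\kappa+c+\nu_i}
\qquad(0\le i\le r).
\end{equation}
The lists
\begin{align*}
\cS&:=P\cup D_0\cup\dots\cup D_r\cup E_0\cup\dots\cup E_r\cup W,\\
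\cU&:=P^*\cup D_0^*\cup\dots\cup D_r^*\cup Q^*\cup W'
\end{align*}
are bases of $\Pi_t$ and $\Pi_{t'}$, and $\Lambda(\cS,\cU)$ is the block diagonal
matrix
\[
\Lambda(\cS,\cU)=|T|\,\II_\kappa\ \oplus\ T_0\II_{\nu_0}\oplus\dots\oplus
T_r\II_{\nu_r}\ \oplus\
\begin{pmatrix}T_0\II_c\\ \vdots\\ T_r\II_c\end{pmatrix}
\ \oplus\ \mathbf 0_{|W|\times|W'|}.
\]
\end{thm}

\begin{proof}
By (F2) there is a list $P^*\subset\Pi_{\rho-t}\subset\Pi_{t'}$ dual under
$\lambda$ to the basis $P$ of $\Pi_t/I_t$. It is orthogonal to $I_t$, and in
particular to $Q$. Since $Q_j$ is $\Delta_t(P)\mu_j$ plus a combination of $P$,
the list $P\cup Q$ is a basis of $\Pi_{t-\delta}/I_{t-\delta}$. As
$t-\delta+t'=\rho$, it has a dual basis in $\Pi_{t'}/I_{t'}$. By what we have
just seen, this dual basis can be written $P^*\cup Q^*$.

Now fix $i$. By Lemma~\ref{residue} and (F2), the form $\lambda_i$ pairs
$\Pi_t/I_t^{[i]}$ perfectly with $\Pi_{t'}/I_{t'}^{[i]}$. The second space has
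the basis $P^*\cup Q^*\cup D_i^*$, and
\[
|D_i^*|=\big(H_i(t')-H_i(t'-\delta-m_i)\big)-\big(H_i(t')-H_i(t'-m_i)\big)=\nu_i .
\]
The products of $P\cup Q$ with this basis lie in $\Pi_\rho$, where
$\lambda_i=\lambda$, and the products with $D_i^*$ lie in $I_\rho$. So the dual
basis can be written $P\cup Q\cup D_i$ for some $D_i\subset\Pi_t$, which is
\eqref{dual}.

The products of $D_i$ with $P^*$ also lie in $\Pi_\rho$. Hence $D_i$ is
orthogonal under $\lambda$ to the basis $P^*$ of $\Pi_{\rho-t}/I_{\rho-t}$, and
so $D_i\subset I_t$. Discarding the summands in $f_j\Pi_{t-m_j}\subset I_t^{[i]}$
for $j\ne i$, we may assume that $D_i\subset f_i\Pi_{t-m_i}$. For the same
reason, $Q\equiv E_i$ modulo $I_t^{[i]}$. Therefore $E_i\cup D_i$ is a basis of
$I_t/I_t^{[i]}$, and Lemma~\ref{split} shows that $\cS$ and $\cU$ are bases.

Finally, $W$, $D_j$ and $E_j$ lie in $I_t^{[i]}$ for $j\ne i$, while $W'$ and
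$D_j^*$ lie in $I_{t'}^{[i]}$. So $\Lambda_i(\cS,\cU)$ is the identity on the
rows $P\cup E_i\cup D_i$ and the columns $P^*\cup Q^*\cup D_i^*$, and is zero
elsewhere. It remains to multiply by $T_i$ and add.
\end{proof}

To return to the monomial bases we need the determinants of $\cS$ and $\cU$.

\begin{lem}\label{constant}
$\Res/(\det\cS\,\det\cU)=\pm\gamma$.
\end{lem}

\begin{proof}
Proposition~\ref{key} for the system $\Phi^{[i]}$, together with \eqref{dual}
and $E_i\equiv Q$, gives
\[
\Delta_t^{[i]}(P\cup E_i\cup D_i)\,\Delta_{t'}^{[i]}(P^*\cup Q^*\cup D_i^*)
=\pm\ell_i^\delta\,\Res .
\]
Multiplying the identities \eqref{norm} for $\cS$ and for $\cU$, we obtain
\[
\det\cS\,\det\cU\;\big(\Delta_t(P)\,\Delta_{t'}(P^*\cup Q^*)\big)^r
=\pm(\ell_0\cdots\ell_r)^\delta\,\Res^{\,r+1}.
\]
On the other hand, Proposition~\ref{key} for $\Phi$ gives
\[
\Delta_{t'}(P^*\cup Q^*)=\frac{\pm\Res}{\Delta_{t-\delta}(P\cup Q)}
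=\frac{\pm\Res}{\Delta_t(P)^c\,\Delta_{t-\delta}(P\cup M)} .
\]
The lemma follows by substitution.
\end{proof}

We can now evaluate the sums for every value of $d$.

\begin{thm}\label{all}
For $0\le d\le\dim\Pi_{t'}$,
\[
\sum_{|\p|=d}\Sylv^{\p}_{t,t'}(X,Y)\,T^{\p}
=\pm\gamma\,|T|^\kappa\,T_0^{\nu_0}\cdots T_r^{\nu_r}\,
\det\begin{pmatrix}
T_0\II_c&\mathbf 0&\ev{E_0}X\\
\vdots&\vdots&\vdots\\
T_r\II_c&\mathbf 0&\ev{E_r}X\\
\mathbf 0&\mathbf 0&\ev WX\\
\ev{Q^*}Y^\top&\ev{W'}Y^\top&-\mathcal K
\end{pmatrix},
\]
where
\[
\mathcal K:=\frac1{|T|}\,\ev{P^*}Y^\top\ev PX
+\sum_{i=0}^r\frac1{T_i}\,\ev{D_i^*}Y^\top\ev{D_i}X .
\]
\end{thm}

\begin{proof}
By \eqref{def}, $\Sylv^{\p}_{\cS,\cU}=\det\cS\,\det\cU\;\Sylv^{\p}_{t,t'}$. Apply
Theorem~\ref{matrix} to $\cS$ and $\cU$. By Theorem~\ref{normal}, the upper left
corner of the matrix is the invertible diagonal block
$|T|\II_\kappa\oplus\bigoplus_iT_i\II_{\nu_i}$, and its Schur complement is the
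matrix in the statement. The constant is given by Lemma~\ref{constant}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(I) By Lemma~\ref{residue}, each minor in \eqref{laplace} is
\[
\det\Lambda(S',U')=|T|^d\,\det\big(\lambda(su)\big)_{s\in S',\,u\in U'} .
\]
The coefficient of $T^{\p}$ in $|T|^d$ is $\binom d\p$, which proves the first
identity. The pairing defined by $\lambda$ has rank $h(t)$, so all the minors
vanish for $d>h(t)$. For $d=h(t)$, Proposition~\ref{key} turns the right-hand
side of \eqref{laplace} into
\[
(-1)^{\binom d2}\,|T|^d\,\Sres_t(S;X)\,\Sres_{t'}(U;Y).
\]

(II) The sum $\Sylv^{\p}_{t,t'}$ is a non-zero multiple of
$\Sylv^{\p}_{\cS,\cU}$. Since $\cS$ and $\cU$ are bases, the polynomials
$\V_{\cS\setminus S'}(X)\,\V_{\cU\setminus U'}(Y)$ in \eqref{laplace} are
linearly independent. So the sum is non-zero if and only if $T^{\p}$ occurs in
some $d\times d$ minor of $\Lambda(\cS,\cU)$.

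After permuting rows and columns, the non-zero blocks in Theorem~\ref{normal} are
$\kappa$ copies of $(|T|)$, $\nu_i$ copies of $(T_i)$ for each $i$, and $c$
copies of the column $(T_0,\dots,T_r)^\top$. Up to sign, the non-zero minors are
the products of at most one entry from each block. Thus $T^{\p}$ occurs exactly
when it is the product of a divisor of $T_0^{\nu_0}\cdots T_r^{\nu_r}$ and a
monomial of degree at most $\kappa+c=h(t')$. This is the stated inequality. The
two expressions for $d^*$ agree because $\cU$ is a basis.

The formula for $d<d^*$ is Theorem~\ref{all}. For $d=d^*$ we have $|Y|=|W'|$.
Expanding the determinant of Theorem~\ref{all} along the columns indexed by $W'$
then extracts the factor $\pm\V_{W'}(Y)$ and removes the last block of rows,
which leaves \eqref{top}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Cattani et~al.(1997)]{CCD}
Cattani, E.; Cox, D.; Dickenstein, A.
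\emph{Residues in toric varieties.}
Compositio Math. 108 (1997), 35--76.

\bibitem[Cattani and Dickenstein(2005)]{CD}
Cattani, E.; Dickenstein, A.
\emph{Introduction to residues and resultants.}
In: Solving Polynomial Equations, Springer (2005), 1--61.

\bibitem[Chardin(1995)]{Cha}
Chardin, M.
\emph{Multivariate subresultants.}
J. Pure Appl. Algebra 101 (1995), 129--138.

\bibitem[Cox et~al.(2005)]{CLO}
Cox, D.; Little, J.; O'Shea, D.
\emph{Using Algebraic Geometry.} Second edition, Springer (2005).

\bibitem[D'Andrea and Dickenstein(2001)]{DD}
D'Andrea, C.; Dickenstein, A.
\emph{Explicit formulas for the multivariate resultant.}
J. Pure Appl. Algebra 164 (2001), 59--86.

\bibitem[D'Andrea et~al.(2007)]{DHKS07}
D'Andrea, C.; Hong, H.; Krick, T.; Szanto, A.
\emph{An elementary proof of Sylvester's double sums for subresultants.}
J. Symbolic Comput. 42 (2007), 290--297.

\bibitem[D'Andrea et~al.(2009)]{DHKS09}
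D'Andrea, C.; Hong, H.; Krick, T.; Szanto, A.
\emph{Sylvester's double sums: the general case.}
J. Symbolic Comput. 44 (2009), 1164--1175.

\bibitem[D'Andrea and Jeronimo(2005)]{DJ}
D'Andrea, C.; Jeronimo, G.
\emph{Subresultants and generic monomial bases.}
J. Symbolic Comput. 39 (2005), 259--277.

\bibitem[D'Andrea and Khetan(2005)]{DK}
D'Andrea, C.; Khetan, A.
\emph{Macaulay style formulas for toric residues.}
Compositio Math. 141 (2005), 713--728.

\bibitem[D'Andrea et~al.(2006)]{DKS06}
D'Andrea, C.; Krick, T.; Szanto, A.
\emph{Multivariate subresultants in roots.}
J. Algebra 302 (2006), 16--36.

\bibitem[D'Andrea et~al.(2013)]{DKS13}
D'Andrea, C.; Krick, T.; Szanto, A.
\emph{Subresultants in multiple roots.}
Linear Algebra Appl. 438 (2013), 1969--1989.

\bibitem[D'Andrea et~al.(2019)]{DKSV}
D'Andrea, C.; Krick, T.; Szanto, A.; Valdettaro, M.
\emph{Closed formula for univariate subresultants in multiple roots.}
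Linear Algebra Appl. 565 (2019), 123--155.

\bibitem[Griffiths and Harris(1978)]{GH}
Griffiths, P.; Harris, J.
\emph{Principles of Algebraic Geometry.} Wiley (1978).

\bibitem[Krick and Szanto(2012)]{KS}
Krick, T.; Szanto, A.
\emph{Sylvester's double sums: an inductive proof of the general case.}
J. Symbolic Comput. 47 (2012), 942--953.

\bibitem[Krick et~al.(2017)]{KSV}
Krick, T.; Szanto, A.; Valdettaro, M.
\emph{Symmetric interpolation, Exchange Lemma and Sylvester sums.}
Comm. Algebra 45 (2017), 3231--3250.

\bibitem[Lascoux and Pragacz(2003)]{LP}
Lascoux, A.; Pragacz, P.
\emph{Double Sylvester sums for subresultants and multi-Schur functions.}
J. Symbolic Comput. 35 (2003), 689--710.

\bibitem[Roy and Szpirglas(2020)]{RS}
Roy, M.-F.; Szpirglas, A.
\emph{Sylvester double sums, subresultants and symmetric multivariate Hermite
interpolation.}
J. Symbolic Comput. 96 (2020), 85--107.

\bibitem[Stanley(1980)]{Sta}
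Stanley, R.~P.
\emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property.}
SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\bibitem[Sylvester(1853)]{sylv}
Sylvester, J.~J.
\emph{On a theory of the syzygetic relations of two rational integral
functions.}
Philos. Trans. Roy. Soc. London 143 (1853), 407--548.

\bibitem[Szanto(2010)]{Sza}
Szanto, A.
\emph{Multivariate subresultants using Jouanolou matrices.}
J. Pure Appl. Algebra 214 (2010), 1347--1369.

\end{thebibliography}
\end{document}
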